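\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Rough oscillatory singular integrals]
{A short proof of the weak type $(1,1)$ bound for rough oscillatory singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{oscillatory singular integrals; rough kernels; weak type $(1,1)$; polynomial phases}

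\begin{abstract}
Y.~Chen and Z.~Ji recently proved that the Ricci--Stein operator
\[
T_Pf(x)=\pv\int_{\R^n}e^{iP(x,y)}\frac{\Omega(x-y)}{|x-y|^n}f(y)\,dy
\]
is of weak type $(1,1)$ for every $\Omega\in L\log^+\!L(\Sph^{n-1})$ of mean zero,
uniformly over real polynomials $P$ of a given degree. We give a short proof.
An average over dilations and two applications of the Cauchy--Schwarz inequality
remove both rough factors from the kernel of $T^*T$, after which the argument of
Chanillo and Christ for smooth kernels applies. Seeger's theorem is needed only as
the case $P=0$. The same estimate also handles the maximal truncations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $n\ge2$, and $\Omega$ is a Borel function on $\R^n\setminus\{0\}$,
integrable on the unit sphere $\Sph^{n-1}$, with
\begin{equation}\label{eq:Omega}
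\Omega(tx)=\Omega(x)\quad(t>0),
\qquad
\int_{\Sph^{n-1}}\Omega\,d\sigma=0.
\end{equation}
For a real polynomial $P$ on $\R^n\times\R^n$ and $f\in C_c^\infty(\R^n)$, the
principal value
\[
T_Pf(x)=\pv\int_{\R^n}e^{iP(x,y)}\frac{\Omega(x-y)}{|x-y|^n}f(y)\,dy
\]
exists at every point. We write $T_P^*f(x)$ for the supremum over $\varepsilon>0$ of
the modulus of the same integral taken over $|x-y|>\varepsilon$.

Ricci and Stein \cite{RS} proved that $T_P$ is bounded on $L^p$, $1<p<\infty$, when
$\Omega\in C^1(\Sph^{n-1})$, with a norm that depends on $P$ only through its degree.
Lu and Zhang \cite{LZ} and Jiang and Lu \cite{JL} extended this to rough kernels.
The results at $p=1$ are listed in Table~\ref{tab:history}.

\begin{table}[ht]
\centering
\caption{Known weak type $(1,1)$ bounds.}\label{tab:history}
\begin{tabular}{lll}
\toprule
Operator & $\Omega\in C^1$ & $\Omega\in L\log^+\!L$\\
\midrule
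$T_P$, $P=0$ & Calder\'on--Zygmund \cite{CZ}
 & Christ--Rubio de Francia \cite{CR} ($n=2$), Seeger \cite{Seeger}\\
$T_P$ & Chanillo--Christ \cite{CC} & Chen--Ji \cite{CJ}\\
$T_P^*$ & Krause--Lacey \cite{KL} & Lai \cite{Lai} ($P=0$), Chen--Ji \cite{CJ}\\
\bottomrule
\end{tabular}
\end{table}

The purpose of this paper is to give a short proof of the main theorem of \cite{CJ}.

\begin{theorem}[Chen--Ji]\label{thm:main}
Suppose that $\Omega\in L\log^+\!L(\Sph^{n-1})$ satisfies \eqref{eq:Omega}, and that
$P$ is a real polynomial on $\R^n\times\R^n$ of degree at most $D$. There is a
constant $C$, depending on $n$ and $D$ alone, such that
\begin{equation}\label{eq:main}
\lambda\,|\{x:|T_Pf(x)|>\lambda\}|
\le C\bigl(1+\norm\Omega_{L\log^+\!L}\bigr)\norm f_1
\end{equation}
for all $\lambda>0$ and $f\in C_c^\infty(\R^n)$. Consequently $T_P$ extends to
$L^1(\R^n)$ with the same bound.
\end{theorem}

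The proof in \cite{CJ}, whose methods are developed further in \cite{CL}, has two
main parts. The first is a two-center oscillatory estimate, obtained from planar
sections, sublevel estimates on spheres, and operator bounds on small rectangles.
The second treats the interaction of moderate scales with very small bad cubes, by
means of phase-adapted cancellation, a Fourier expansion of the phase, and Seeger's
microlocal lemmas. We shorten the first part and eliminate the second.

\begin{enumerate}
\item \emph{Averaging over dilations.} A form of the two-center estimate
\cite[Lemma~4.6]{CJ} follows in half a page from the ordinary van der Corput lemma
for polynomials. This proof (Lemma~\ref{lem:two}) is the new ingredient.

\item \emph{Stopping at the unit scale.} We select no Calder\'on--Zygmund cube of side
less than $2$. The interactions in the second part of \cite{CJ} then never occur. One
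$L^2$ estimate, which uses no cancellation, covers the good and bad parts of $f$
together, so the $L^2$ boundedness of $T_P$ is not needed either.
\end{enumerate}

The surrounding argument is not new. The induction on the phase is due to Ricci and
Stein \cite{RS}. The treatment of large scales, including the lumping of all small
cubes into one function, is that of Chanillo and Christ \cite{CC}; see also
\cite{KL}. Truncating $\Omega$ by size is the standard device of \cite{CR,Seeger}.
The idea of making the two rough factors depend on separate variables comes from
\cite{CR,CJ}, and it was observed in \cite[Lemma~4.4]{CJ} that the top-degree part of
the phase survives a mixed derivative in those variables. Removing bounded factors by
the Cauchy--Schwarz inequality is familiar from Gowers' box norms and from
\cite{CLTT}.

With one more page we also recover the second theorem of \cite{CJ}. Here the case
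$P=0$ is taken from Lai's preprint \cite{Lai}, which plays no role in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}[Chen--Ji]\label{thm:max}
Under the hypotheses of Theorem~\ref{thm:main}, inequality \eqref{eq:main} holds with
$T_P^*$ in place of $T_P$, for every $f\in L^1(\R^n)$.
\end{theorem}

As usual, it follows that the principal value exists almost everywhere for $f\in L^1$
and agrees with the extension in Theorem~\ref{thm:main}.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

After a dilation, the leading coefficient of $P$ is $\pm1$. The part of the operator
with $|x-y|\le1$ is then compared with operators whose phase has one monomial fewer.
For the remaining part we expand an $L^2$ norm and meet integrals of the form
\[
\int e^{ip(x)}F(x)G(x-w)a(x)\,dx,
\]
where $p$ is a polynomial, $a$ is smooth, and $F,G$ are merely bounded and homogeneous
of degree zero. Substitute
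\[
x\longmapsto\frac{x+vw}{1+u+v},\qquad u,v\ge0,
\]
which is a dilation about a point of the segment $[0,w]$. The factor $F$ becomes
independent of $u$, and $G$ becomes independent of $v$. Hence, once we average in $u$
and $v$, two applications of Cauchy--Schwarz remove both. Since the substitution is
affine, the phase that remains is still a polynomial in $x$, and its leading
coefficients can be read off.

\subsection{Organization and notation}

Section~\ref{sec:prelim} contains the decomposition of $f$ and the quoted results.
Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to an $L^2$ estimate,
Theorem~\ref{thm:L2}, which is proved in Section~\ref{sec:L2}.
Section~\ref{sec:max} treats the maximal operator.

\begin{enumerate}
\item We may assume $D\ge2$, and we put $\delta=1/(4D)$. Constants $C$ depend only on
$n$ and $D$.
\item We write $\norm\Omega_1$ for the norm in $L^1(\Sph^{n-1})$, and
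\[
\norm\Omega_{L\log^+\!L}=\int_{\Sph^{n-1}}|\Omega|\log(2+|\Omega|)\,d\sigma,
\qquad A=1+\norm\Omega_{L\log^+\!L}.
\]
Thus $\norm\Omega_1\le CA$. Homogeneous functions are given the value $0$ at the
origin.
\item For a polynomial $p$ on $\R^n$, $\norm p$ is the sum of the moduli of its
nonconstant coefficients. The side length of a cube $Q$ is $\ell(Q)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Decomposition stopped at the unit scale]\label{lem:CZ}
Let $f\in L^1(\R^n)$ and $\lambda>0$. Among the dyadic cubes with $\ell(Q)\ge2$ and
$\int_Q|f|>\lambda|Q|$, let $\mathcal Q$ be the family of maximal ones. For $k\ge1$,
let $f_k$ be the restriction of $f$ to the union of the cubes of $\mathcal Q$ of side
$2^k$, and let $f_0=f-\sum_{k\ge1}f_k$. Then $\mathcal Q$ is finite,
$\sum_{Q\in\mathcal Q}|Q|\le\norm f_1/\lambda$, $\sum_k|f_k|=|f|$, and
\begin{equation}\label{eq:mass}
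\int_I\sum_{k\le j}|f_k|\le2^n\lambda|I|
\qquad\text{for all $j\ge0$ and all dyadic cubes $I$ of side $2^j$.}
\end{equation}
\end{lemma}

\begin{proof}
The cubes of $\mathcal Q$ are disjoint and satisfy $2^n\le|Q|<\lambda^{-1}\int_Q|f|$,
which gives all but \eqref{eq:mass}. Let $\widehat I$ be the dyadic parent of $I$. If
$\widehat I$ lies in a cube of $\mathcal Q$, then $f_0,\dots,f_j$ vanish on $I$. If it
does not, then $\int_{\widehat I}|f|\le\lambda|\widehat I|=2^n\lambda|I|$.
\end{proof}

The proof of Theorem~\ref{thm:main} relies on the following two known results.

\begin{lemma}[Stein--Wainger {\cite[Propositions 2.1 and 2.2]{SW}}]\label{lem:SW}
Let $p$ be a nonconstant real polynomial on $\R^n$ of degree at most $D$.
\begin{enumerate}
\item[(i)] If $a\in C^1(\R^n)$ is supported in $\{|x|\le4\}$, then
$\bigl|\int e^{ip}a\,dx\bigr|\le C\norm p^{-1/D}\norm a_{C^1}$.
\item[(ii)] If $p(0)=0$ and $t>0$, then
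$|\{x:|x|\le1,\ |p(x)|\le t\norm p\}|\le Ct^{1/D}$.
\end{enumerate}
\end{lemma}

In \cite{SW}, part (i) is stated on the unit ball; a dilation gives the form above.

\begin{lemma}[Seeger {\cite[\S1, Proposition]{Seeger}}]\label{lem:Seeger}
Inequality \eqref{eq:main} holds when $P=0$.
\end{lemma}

Seeger's statement does not display the dependence on $\Omega$. The form above follows
from it by the closed graph theorem, because the operator is linear in $\Omega$ and the
Luxemburg norm of $\Omega$ in $L\log^+\!L$ is at most $A$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Normalization and local scales}\label{subsec:local}

Call $x^\alpha y^\beta$ \emph{mixed} if $\alpha\ne0$ and $\beta\ne0$. List the mixed
monomials of degree at most $D$ so that $(|\alpha|,|\beta|)$ is nondecreasing in the
lexicographic order. We prove \eqref{eq:main} by induction on $N$, for all $P$ of
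degree at most $D$ whose mixed monomials are among the first $N$. The length of the
list depends only on $n$ and $D$.

The terms of $P$ that are not mixed only multiply $f$ or $T_Pf$ by smooth unimodular
functions, so they may be deleted. In particular, the case $N=0$ is
Lemma~\ref{lem:Seeger}. Now let $x^\alpha y^\beta$ be the $N$th monomial. We may assume
that its coefficient in $P$ is nonzero. Since
$T_Pf(tx)=T_{P(t\cdot,t\cdot)}[f(t\,\cdot)](x)$ for $t>0$, we may even assume that it
is $\pm1$. With $m=|\alpha|\ge1$, the ordering of the list gives
\begin{equation}\label{eq:normal}
P(x,y)=\sum_{|\gamma|\le m}x^\gamma q_\gamma(y),
\qquad
q:=q_\alpha\ \text{ has degree $|\beta|\ge1$ and $y^\beta$-coefficient $\pm1$.}
\end{equation}

Fix a smooth function $\psi$ with $0\le\psi\le1$, $\psi(x)=1$ for $|x|\le1/2$ and
$\psi(x)=0$ for $|x|\ge1$. Write $T_P=S_P+U_P$, where $S_P$ and $U_P$ are obtained by
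multiplying the kernel by $\psi(x-y)$ and by $1-\psi(x-y)$.

To estimate $S_P$, choose a nonnegative $\chi\in C_c^\infty((-1,1)^n)$ with
$\sum_{h\in\Z^n}\chi(\cdot-h)=1$, and put $f^h=\chi(\cdot-h)f$. Then $S_Pf^h$ is
supported in $I_h=h+[-2,2]^n$. Set
\[
\mu_h(x,y)=\pm(x-h)^\alpha(y-h)^\beta,\qquad
P_h=P-\mu_h,\qquad
\widetilde f^h(y)=e^{i\mu_h(y,y)}f^h(y),
\]
with the sign from \eqref{eq:normal}. The mixed monomials of $P_h$ are among the first
$N-1$, so the induction hypothesis applies to $T_{P_h}$. For $x,y\in I_h$,
\begin{equation}\label{eq:kernel-diff}
\bigl|\psi(x-y)e^{iP(x,y)}-e^{iP_h(x,y)}e^{i\mu_h(y,y)}\bigr|
=\bigl|\psi(x-y)e^{i\mu_h(x,y)}-e^{i\mu_h(y,y)}\bigr|\le C|x-y|,
\end{equation}
because the last difference vanishes at $x=y$ and has bounded gradient in $x$,
uniformly in $h$. Hence, for $x\in I_h$,
\begin{equation}\label{eq:local}
|S_Pf^h(x)|\le|T_{P_h}\widetilde f^h(x)|
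+C\int_{|x-y|\le4\sqrt n}\frac{|\Omega(x-y)|}{|x-y|^{n-1}}|f^h(y)|\,dy.
\end{equation}
The last term has $L^1$ norm at most $C\norm\Omega_1\norm{f^h}_1$. No point lies in
more than $5^n$ of the cubes $I_h$, so
\begin{equation}\label{eq:S-weak}
|\{|S_Pf|>\lambda\}|
\le\sum_h|\{x\in I_h:|S_Pf^h(x)|>5^{-n}\lambda\}|
\le\frac{CA}{\lambda}\sum_h\norm{f^h}_1=\frac{CA}{\lambda}\norm f_1.
\end{equation}

\subsection{Positive scales and truncation of the kernel}\label{subsec:trunc}

Let $\varphi(x)=(\psi(x)-\psi(2x))|x|^{-n}$ and $\varphi_j(x)=2^{-jn}\varphi(2^{-j}x)$.
Then $\varphi_j$ is smooth and supported in $\{2^{j-2}\le|x|\le2^j\}$, and
$\sum_{j\ge1}\varphi_j(x)=(1-\psi(x))|x|^{-n}$. For $\omega$ homogeneous of degree
zero, put
\[
T_{j,\omega}g(x)=\int e^{iP(x,y)}\omega(x-y)\varphi_j(x-y)g(y)\,dy.
\]
Thus $U_P=\sum_{j\ge1}T_{j,\Omega}$ and
$\norm{T_{j,\omega}g}_1\le C\norm\omega_1\norm g_1$.

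Apply Lemma~\ref{lem:CZ} to $f$ and $\lambda$, and let
$E=\bigcup_{Q\in\mathcal Q}3Q$, so that $|E|\le3^n\norm f_1/\lambda$. If $k\ge j\ge1$,
then $T_{j,\Omega}f_k$ vanishes outside $E$. Therefore
\begin{equation}\label{eq:offE}
U_Pf=\sum_{s\ge1}\sum_{k\ge0}T_{k+s,\Omega}f_k\qquad\text{outside }E.
\end{equation}
Define
\[
\Omega_s=\Omega\one_{\{|\Omega|\le2^{\delta s/4}\}},
\qquad
V=\sum_{s\ge1}\sum_{k\ge0}|T_{k+s,\Omega-\Omega_s}f_k|.
\]
The number of $s\ge1$ with $2^{\delta s/4}<|\Omega(\theta)|$ is at most
$C\log(2+|\Omega(\theta)|)$. Hence
\begin{equation}\label{eq:V}
\norm V_1\le C\norm f_1\sum_{s\ge1}\norm{\Omega-\Omega_s}_1\le CA\norm f_1.
\end{equation}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate and completion of the proof}

The terms containing $\Omega_s$ are controlled by the following result.

\begin{theorem}\label{thm:L2}
Let $P$ satisfy \eqref{eq:normal}, and let $\omega$ be a bounded Borel function,
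homogeneous of degree zero. Let $f_0,f_1,\dots$ be any integrable functions, only
finitely many of them nonzero, that satisfy \eqref{eq:mass}. Then for every $s\ge1$,
\[
\Bigl\|\sum_{k\ge0}T_{k+s,\omega}f_k\Bigr\|_2^2
\le C2^{-\delta s}\norm\omega_\infty^2\,\lambda\sum_{k\ge0}\norm{f_k}_1.
\]
\end{theorem}

Assume this for the moment. Since $\norm{\Omega_s}_\infty\le2^{\delta s/4}$, the
function $Y=\sum_{s\ge1}\bigl|\sum_kT_{k+s,\Omega_s}f_k\bigr|$ satisfies
\[
\norm Y_2\le C\sum_{s\ge1}2^{-\delta s/4}(\lambda\norm f_1)^{1/2}
\le C(\lambda\norm f_1)^{1/2}.
\]
By \eqref{eq:offE}, $|U_Pf|\le V+Y$ outside $E$. Chebyshev's inequality and
\eqref{eq:V} give
\[
|\{|U_Pf|>\lambda\}|\le|E|+\frac2\lambda\norm V_1+\frac4{\lambda^2}\norm Y_2^2
\le\frac{CA}\lambda\norm f_1.
\]
This and \eqref{eq:S-weak} close the induction and prove Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:L2}}\label{sec:L2}

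\subsection{Cubes meeting a polynomial sublevel set}

An estimate of the following kind appears in \cite{CC}. The short argument by a
gradient bound is that of \cite[Lemma~4.1]{CJ}.

\begin{lemma}\label{lem:cubes}
Let $q$ be as in \eqref{eq:normal}. For $z\in\R^n$, $j\ge0$ and $s\ge1$, put
$R=2^{j+s}$ and
\[
Z=\{y:|y-z|\le2R,\ |q(y)-q(z)|\le2^j\}.
\]
Then the dyadic cubes of side $2^j$ that meet $Z$ have total measure at most
$C2^{-s/D}R^n$.
\end{lemma}

\begin{proof}
Let $\rho=(2+\sqrt n)R$ and $p(\xi)=q(z+\rho\xi)-q(z)$. The coefficient of $\xi^\beta$
in $p$ is $\pm\rho^{|\beta|}$, so $\norm p\ge R$. Suppose that $z+\rho\xi$ and
$z+\rho\xi'$ lie in one dyadic cube of side $2^j$, and that $z+\rho\xi'\in Z$. Then
$|\xi|,|\xi'|\le1$, $|\xi-\xi'|\le2^{-s}$, and $|p(\xi')|\le2^j\le2^{-s}\norm p$.
As $|\nabla p|\le D\norm p$ on the unit ball, we get
$|p(\xi)|\le(1+D)2^{-s}\norm p$. Now apply Lemma~\ref{lem:SW}(ii).
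\end{proof}

\subsection{The two-center estimate}

\begin{lemma}\label{lem:two}
Let $F,G$ be Borel functions on $\R^n$, homogeneous of degree zero, with
$|F|,|G|\le1$. Let $a$ be supported in $\{|x|\le1\}$, with $\norm a_{C^1}\le1$. Let $p$
be a real polynomial of degree at most $m$, where $1\le m\le D$, and let $c$ be the
coefficient in $p$ of a monomial $x^\alpha$ with $|\alpha|=m$. If $L\ge1$ and
$|w|\le L$, then
\[
\Bigl|\int e^{ip(x)}F(x)G(x-w)a(x)\,dx\Bigr|\le C\Bigl(1+\frac{|c|}{L}\Bigr)^{-\delta}.
\]
\end{lemma}

\begin{proof}
Denote the integral by $\mathcal I$. Since $|\mathcal I|\le C$, we may assume
$|c|\ge L$. In what follows $u,u'$ range over $[0,1]$, $v,v'$ range over $[0,1/L]$, and
$\E$ is the average over the indicated variables. Put
\[
x_{u,v}=\frac{x+vw}{1+u+v},
\qquad\text{so that}\qquad
x_{u,v}-w=\frac{x-(1+u)w}{1+u+v},
\]
and let $W_{u,v}(x)=(1+u+v)^{-n}a(x_{u,v})e^{ip(x_{u,v})}$. This function vanishes for
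$|x|>4$, because $1+u+v\le3$ and $|vw|\le1$. Substitute $x_{u,v}$ for $x$ in
$\mathcal I$, use the homogeneity of $F$ and $G$, and average over $u$ and $v$:
\[
\mathcal I=\int_{|x|\le4}\E_{u,v}\bigl[F(x+vw)\,G(x-(1+u)w)\,W_{u,v}(x)\bigr]\,dx.
\]

Fix $x$. Cauchy--Schwarz in $u$, and then in $(v,v')$, gives
\begin{align*}
\bigl|\E_{u,v}[F(x+vw)G(x-(1+u)w)W_{u,v}]\bigr|^4
&\le\Bigl(\E_u\bigl|\E_vF(x+vw)W_{u,v}\bigr|^2\Bigr)^2\\
&\le\E_{v,v'}\bigl|\E_uW_{u,v}\overline{W_{u,v'}}\bigr|^2.
\end{align*}
By H\"older's inequality in $x$ and Fubini's theorem,
\begin{equation}\label{eq:box}
|\mathcal I|^4\le C\,\E_{u,u',v,v'}
\int W_{u,v}\,\overline{W_{u,v'}}\,\overline{W_{u',v}}\,W_{u',v'}\,dx.
\end{equation}

The inner integral contains no rough factor. Its amplitude is supported in
$\{|x|\le4\}$ and has $C^1$ norm at most $C$. Its phase
\[
p(x_{u,v})-p(x_{u,v'})-p(x_{u',v})+p(x_{u',v'})
\]
is a polynomial in $x$ of degree at most $m$. Since $\deg p\le m=|\alpha|$, the
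coefficient of $x^\alpha$ in $p(x_{u,v})$ is $c(1+u+v)^{-m}$. The coefficient of
$x^\alpha$ in the phase is therefore
\[
c\int_{u'}^u\int_{v'}^v\frac{m(m+1)}{(1+\xi+\eta)^{m+2}}\,d\eta\,d\xi,
\]
and this has modulus at least $3^{-D-2}|c|\,|u-u'|\,|v-v'|$. Lemma~\ref{lem:SW}(i) and
\eqref{eq:box} now yield
\[
|\mathcal I|^4\le C|c|^{-1/D}\,\E_{u,u'}|u-u'|^{-1/D}\,\E_{v,v'}|v-v'|^{-1/D}
\le C(L/|c|)^{1/D},
\]
where we used $D\ge2$. As $\delta=1/(4D)$, the lemma follows.
\end{proof}

\subsection{The correlation sum}

We may assume that $|\omega|\le1$. Expanding the square and using symmetry,
\begin{equation}\label{eq:expand}
\Bigl\|\sum_kT_{k+s,\omega}f_k\Bigr\|_2^2
\le2\sum_{j\ge0}\int|f_j(z)|
\Bigl(\sum_{k\le j}\int|\Gamma_{kj}(y,z)|\,|f_k(y)|\,dy\Bigr)dz,
\end{equation}
where
\[
\Gamma_{kj}(y,z)=\int e^{i[P(x,y)-P(x,z)]}\omega(x-y)\overline{\omega(x-z)}\,
\varphi_{k+s}(x-y)\varphi_{j+s}(x-z)\,dx.
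\]
It suffices to bound the expression in parentheses by $C2^{-\delta s}\lambda$.

Fix $j$ and $z$. For $0\le k\le j$ put $r=2^{k+s}$ and $R=2^{j+s}$, so that
$2^s\le r\le R$. The kernel $\Gamma_{kj}(y,z)$ vanishes unless $y$ belongs to the ball
$B=\{y:|y-z|\le2R\}$. For $y\in B$, substitute $x=y+r\xi$ and write $w=(z-y)/r$:
\[
\Gamma_{kj}(y,z)=R^{-n}\int e^{ip(\xi)}\omega(\xi)\overline{\omega(\xi-w)}\,
\varphi(\xi)\varphi\bigl(\tfrac rR(\xi-w)\bigr)\,d\xi,
\]
where $p(\xi)=P(y+r\xi,y)-P(y+r\xi,z)$. The amplitude
$\varphi(\xi)\varphi(\frac rR(\xi-w))$ is supported in the unit ball and has $C^1$ norm
at most $C$. By \eqref{eq:normal}, $p$ has degree at most $m$, and its
$\xi^\alpha$-coefficient is $r^m(q(y)-q(z))$. Lemma~\ref{lem:two} with $L=2R/r$ gives
\[
|\Gamma_{kj}(y,z)|\le CR^{-n}\Bigl(1+\frac{r^{m+1}|q(y)-q(z)|}{2R}\Bigr)^{-\delta}.
\]
Let $Z$ be the set in Lemma~\ref{lem:cubes}. If $y\in B\setminus Z$, then
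$|q(y)-q(z)|>2^{-s}R$, while $r^{m+1}\ge2^{2s}$. Hence, for all $k\le j$ and all $y$,
\[
|\Gamma_{kj}(y,z)|\le CR^{-n}\bigl(2^{-\delta s}\one_B(y)+\one_Z(y)\bigr).
\]
The right side does not depend on $k$. Cover $B$ and $Z$ by the dyadic cubes of side
$2^j$ that meet them, and apply \eqref{eq:mass} on each cube. These cubes have total
measure at most $CR^n$ for $B$, and at most $C2^{-s/D}R^n$ for $Z$ by
Lemma~\ref{lem:cubes}. Thus
\[
\sum_{k\le j}\int|\Gamma_{kj}(y,z)|\,|f_k(y)|\,dy
\le C\lambda\bigl(2^{-\delta s}+2^{-s/D}\bigr)\le C2^{-\delta s}\lambda.
\]
This proves Theorem~\ref{thm:L2}, and with it Theorem~\ref{thm:main}.\qed

\section{The maximal operator}\label{sec:max}

Two further results are quoted in this section. Lai \cite[Theorem~1.1]{Lai} proved
Theorem~\ref{thm:max} for $P=0$. Christ and Rubio de Francia \cite{CR} proved that
\[
M_\Omega f(x)=\sup_{r>0}r^{-n}\int_{|x-y|\le r}|\Omega(x-y)f(y)|\,dy
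\]
satisfies $\lambda|\{M_\Omega f>\lambda\}|\le CA\norm f_1$.

\subsection{Reduction to positive dyadic tails}

Let $f\in L^1$. For each $\varepsilon>0$, the function
$\int_{|x-y|>\varepsilon}|\Omega(x-y)||x-y|^{-n}|f(y)|\,dy$ is locally integrable in
$x$. So all the integrals and series below converge absolutely for almost every $x$.

We repeat the induction of Section~\ref{subsec:local}, starting from Lai's theorem,
and again assume \eqref{eq:normal}. We have $T_P^*f\le S_P^*f+U_P^*f$, where the stars
denote maximal truncations. Since \eqref{eq:kernel-diff} is a pointwise bound on
kernels, \eqref{eq:local} holds with $S_P^*$ and $T_{P_h}^*$ in place of $S_P$ and
$T_{P_h}$. Hence \eqref{eq:S-weak} holds for $S_P^*$.

A sphere $|x|=\varepsilon$ meets the supports of at most three of the functions
$\varphi_j$, so
\[
U_P^*f\le CM_\Omega f+\sup_{J\ge1}\Bigl|\sum_{j\ge J}T_{j,\Omega}f\Bigr|.
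\]
Keep the notation of Section~\ref{subsec:trunc}. For $Q\in\mathcal Q$ with
$\ell(Q)=2^k$, put $g_{Q,s}=T_{k+s,\Omega_s}(f\one_Q)$, and let
\[
H_s=\sup_{J\ge1}\Bigl|\sum_{\ell(Q)\ge2^J}g_{Q,s}\Bigr|.
\]
As in \eqref{eq:offE}, we obtain
\begin{equation}\label{eq:max-split}
U_P^*f\le CM_\Omega f+V+\sum_{s\ge1}\bigl(|T_{s,\Omega_s}f_0|+H_s\bigr)
\qquad\text{outside }E.
\end{equation}
Condition \eqref{eq:mass} persists when the $f_k$ are restricted to any measurable set.
So Theorem~\ref{thm:L2} gives, for every $\mathcal F\subset\mathcal Q$,
\begin{equation}\label{eq:subfamily}
\norm{T_{s,\Omega_s}f_0}_2^2\le C2^{-\delta s/2}\lambda\norm f_1,
\qquad
\Bigl\|\sum_{Q\in\mathcal F}g_{Q,s}\Bigr\|_2^2
\le C2^{-\delta s/2}\lambda\sum_{Q\in\mathcal F}\int_Q|f|.
\end{equation}

\subsection{Maximal tails and completion of the proof}

Following \cite{KL,Lai,CJ}, we discard a set of high overlap and then use the
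Rademacher--Menshov argument.

\begin{lemma}\label{lem:tails}
For each $s\ge1$ there is a set $E_s$ such that
\[
|E_s|\le C2^{-s}\norm f_1/\lambda,
\qquad
\norm{\one_{E_s^c}H_s}_2\le Cs\,2^{-\delta s/4}(\lambda\norm f_1)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $B_Q$ be the closed ball concentric with $Q$ of radius $n2^s\ell(Q)$. It contains
the support of $g_{Q,s}$. Put
\[
\Lambda=2^{(n+1)s},\qquad
E_s=\Bigl\{\sum_{Q\in\mathcal Q}\one_{3B_Q}>\Lambda\Bigr\},\qquad
\nu(Q)=\#\{Q'\in\mathcal Q:3B_Q\subset3B_{Q'}\}.
\]
Chebyshev's inequality gives $|E_s|\le C2^{ns}\Lambda^{-1}\sum_Q|Q|$, which is the
first assertion.

Fix $x\notin E_s$ and consider the cubes with $x\in B_Q$. Each satisfies
$1\le\nu(Q)\le\Lambda$. If $Q,Q'$ are two of them and $\ell(Q)<\ell(Q')$, then the
radius of $B_Q$ is at most half that of $B_{Q'}$. Hence $3B_Q\subsetneq3B_{Q'}$, and
$\nu(Q)>\nu(Q')$. Every sum in the definition of $H_s(x)$ therefore equals
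$\sum_{\nu(Q)\le M}g_{Q,s}(x)$ for some integer $0\le M\le\Lambda$. The interval
$(0,M]$ is a disjoint union of dyadic intervals $\Delta=(b2^t,(b+1)2^t]$, with at most
one for each $t=0,\dots,(n+1)s$. Thus
\[
H_s(x)\le\sum_{t=0}^{(n+1)s}
\Bigl(\sum_{|\Delta|=2^t}\Bigl|\sum_{\nu(Q)\in\Delta}g_{Q,s}(x)\Bigr|^2\Bigr)^{1/2}.
\]
By \eqref{eq:subfamily}, each term of the sum over $t$ has $L^2$ norm at most
$C2^{-\delta s/4}(\lambda\norm f_1)^{1/2}$.
\end{proof}

The set $E'=E\cup\bigcup_sE_s$ has measure at most $C\norm f_1/\lambda$. By
\eqref{eq:subfamily} and Lemma~\ref{lem:tails}, the sum over $s$ in
\eqref{eq:max-split} has norm at most $C(\lambda\norm f_1)^{1/2}$ in
$L^2(\R^n\setminus E')$. Chebyshev's inequality, \eqref{eq:V} and the bound for
$M_\Omega$ then give $\lambda|\{U_P^*f>\lambda\}|\le CA\norm f_1$. This closes the
induction and proves Theorem~\ref{thm:max}.\qed

\end{document}
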